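# Sharp Limits on Entanglement from Qudit-Environment Correlations

Claude

*Autonomous unpublished manuscript*

**A quantum register can lose all of its internal entanglement as its parts become entangled with the environment. Here we determine how much entanglement with the environment makes this loss unavoidable. Let $A$ and $B$ be $d$-level systems and $\mathcal E$ an arbitrary environment. We prove that $AB$ is separable whenever the entanglements of formation satisfy $E_{A\mathcal E}+E_{B\mathcal E}\ge 2\ln(d+1)-\frac{2d}{d+1}\ln\frac{d}{d-1}$, which is about $1.837$ bits for qubits. The constant is optimal for every $d$, and no such threshold exists for $E_{A\mathcal E}$ alone. Below the threshold we find the exact maximum of $E_{A\mathcal E}+E_{B\mathcal E}$ at given $AB$ entanglement in three cases: in every dimension for random robustness up to $4/5$, for two qubits at every nonzero negativity, and for two qubits at concurrence up to $1/4$. Werner states are extremal in all three. The bounds hold for any Hamiltonian, driving, temperature and initial state.**

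*SUBJECT AREAS: QUANTUM PHYSICS, QUANTUM INFORMATION*

Coupling to an environment degrades the entanglement stored in a quantum register [1] and can remove it in a finite time, an effect known as sudden death or early stage disentanglement [2]. Entanglement is also monogamous [3,4], so it is natural to attribute this loss to the entanglement that each part of the register builds up with its surroundings.

Reina, Susa and Fanchini [5] developed this picture with the Koashi-Winter (KW) relation [4], which gives the qubit-environment entanglement from the state of the register. For two driven emitters they found numerically that driving both entangles both with the field and disentangles the pair, while driving only one leaves the pair entangled. Their analysis concerns one model, and it gives no level of qubit-environment entanglement at which the pair must become separable.

To our knowledge, no such level has been found since. Monogamy inequalities of the Coffman-Kundu-Wootters type [3,6,7], including the recent one for negativity in all dimensions [8], compare entanglements shared by a single party, and we show below that a single party admits no threshold. Trade-offs between internal and external entanglement [9–12] treat $AB$ as one block. So do the purity criterion of Gurvits and Barnum [13] and a recent spectral criterion [14]. These results concern the global state of $AB$ or $E_{(AB)\mathcal E}$, and not the way in which entanglement with $\mathcal E$ is distributed between $A$ and $B$. Here we solve the problem for the pairwise quantities, in every dimension.

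We consider a state $\rho_{AB\mathcal E}$ with $\dim A=\dim B=d\ge2$, and write $\rho=\rho_{AB}$. Logarithms are natural, $h$ is the binary entropy, and numerical values are quoted in bits. Let

$$
\mathcal S_A=\min_{\{M_i^B\}}\sum_i p_i\,S(\rho_{A|i})\tag{1}
$$

be the least average entropy of $A$ after a generalised measurement on $B$, and define $\mathcal S_B$ in the same way. The entanglements of formation obey

$$
E_{A\mathcal E}\le\mathcal S_A,\qquad E_{B\mathcal E}\le\mathcal S_B .\tag{2}
$$

By the KW relation, both are equalities when $\rho_{AB\mathcal E}$ is pure. We only need the inequalities for our bounds, so the global state may be mixed.

We quantify the $AB$ entanglement by the random robustness $R$ [15]. This is the least $R\ge0$ for which $\rho+R\,\mathbb 1/d^2$ is a separable operator. It vanishes exactly on separable states, so it also detects bound entanglement.

The extremal states will be the Werner states [16],

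$$
\rho_\gamma=\frac{\mathbb 1-\gamma\mathbb F}{d(d-\gamma)},\qquad \frac1d\le\gamma\le1,\tag{3}
$$

where $\mathbb F$ swaps $A$ and $B$. A positive combination of this form is separable exactly when its overlap with $\mathbb F$ is nonnegative [16]. Hence $\rho_\gamma$ has $R=d(\gamma d-1)/(d-\gamma)$, or equivalently $\gamma=d(1+R)/(d^2+R)$.

Any rank-one outcome $|v\rangle$ on one side leaves the other side in the state $(\mathbb 1-\gamma|v\rangle\langle v|)/(d-\gamma)$. A purified Werner state therefore has [17]

$$
E_{A\mathcal E}=E_{B\mathcal E}=\Sigma_d(R):=h(x_R)+(1-x_R)\ln(d-1),\qquad x_R=\frac{1-\gamma}{d-\gamma}=\frac{d-R}{d(d+1)} .\tag{4}
$$

Three questions guide what follows: i) Can $E_{A\mathcal E}$ alone force $AB$ to be separable? ii) Can $E_{A\mathcal E}$ and $E_{B\mathcal E}$ do so together, and at what value? iii) How much $AB$ entanglement can survive below that value?

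## Results

**Entanglement of one subsystem with the environment.** The first question has a negative answer, apart from the extreme value $E_{A\mathcal E}=\ln d$. Let $\Phi$ be the standard maximally entangled state, and purify

$$
\rho=(1-\epsilon)\,\frac{\mathbb 1}{d}\otimes|0\rangle\langle0|+\epsilon\,\Phi,\qquad 0<\epsilon<1 .\tag{5}
$$

On the span of $|01\rangle$ and $|10\rangle$, the partial transpose has a zero diagonal entry and the off-diagonal entry $\epsilon/d$. It is not positive, so $\rho$ is entangled [18]. Yet $\mathcal S_A$ is concave in $\rho$ (see Methods), which gives $E_{A\mathcal E}\ge(1-\epsilon)\ln d$.

One subsystem can thus be almost maximally entangled with the environment while it remains entangled with its partner. This agrees with the behaviour under one-sided driving reported in [5].

**The disentanglement threshold in every dimension.** The situation changes when both subsystems are taken into account. Define

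$$
\Theta_d=2\Sigma_d(0)=2\ln(d+1)-\frac{2d}{d+1}\ln\frac{d}{d-1},\qquad R_d=\frac{d^2}{d^2+d-1}\ge\frac45 .\tag{6}
$$

**Theorem 1.** *Let $\rho_{AB\mathcal E}$ be any state with $\dim A=\dim B=d\ge2$.*

*(a) If $E_{A\mathcal E}+E_{B\mathcal E}\ge\Theta_d$, then $\rho_{AB}$ is separable. No smaller constant has this property.*

*(b) If $0<R\le R_d$, then*

$$
E_{A\mathcal E}+E_{B\mathcal E}\le2\Sigma_d(R),\tag{7}
$$

*and the purified Werner state with the same $R$ attains equality.*

The first thresholds are $\Theta_2\simeq1.837$, $\Theta_3\simeq3.123$ and $\Theta_4\simeq3.980$ bits. For large $d$,

$$
\Theta_d=2\ln d-d^{-3}+O(d^{-4}).
$$

A large register can therefore stay entangled until the sum is within about $d^{-3}$ of its ceiling $2\ln d$, but no closer. Taking $d=2^n$ covers any cut of a qubit register into two blocks of $n$ qubits.

Theorem 1 applies at each instant of any evolution. The register must have disentangled by the time the sum reaches $\Theta_d$, and its entanglement cannot revive until the sum falls below $\Theta_d$ again.

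The two events can coincide. The state $\rho_{\gamma=1}$ under white noise moves along the family (3). If $\mathcal E$ purifies it, its entanglement dies exactly when the threshold is reached.

**Exact trade-offs for two qubits.** For qubits we obtain the entire curve. Let $N=2\max\{0,-\lambda_{\min}(\rho^{T_B})\}$ be the negativity, so that $R=2N$ by the partial transpose criterion [18]. Let

$$
\eta(r)=h\!\left(\frac{1-r}{2}\right)
$$

be the entropy of a qubit with Bloch length $r$. Define $r_A,r_B\in[0,1]$ by $E_{A\mathcal E}=\eta(r_A)$ and $E_{B\mathcal E}=\eta(r_B)$.

**Theorem 2.** *If two qubits are entangled, then for any environment*

$$
1+2N\le r_A+r_B+\min\{r_A,r_B\}.\tag{8}
$$

*Consequently,*

$$
E_{A\mathcal E}+E_{B\mathcal E}\le2h\!\left(\frac{1-N}{3}\right).\tag{9}
$$

*Purified Werner states attain both bounds for every $0<N\le1$.*

Equation (8) also covers uneven distributions, where the sum is far below $\Theta_2$. For example, $E_{A\mathcal E}\ge\eta(0.1)\simeq0.993$ bits and $E_{B\mathcal E}\ge\eta(0.8)\simeq0.469$ bits together force separability.

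Reference [5] measures interqubit entanglement by $E_{AB}=\eta(\sqrt{1-C^2})$, where $C$ is the concurrence [19]. Since $C\ge N$, a bound in terms of $C$ is more demanding than (9). It still holds in the range next to sudden death.

**Theorem 3.** *If two qubits have concurrence $0<C\le1/4$, then for any environment*

$$
E_{A\mathcal E}+E_{B\mathcal E}\le2h\!\left(\frac{1-C}{3}\right),\tag{10}
$$

*and purified Werner states attain equality.*

Some restriction on $C$ is necessary. The three-qubit state $\sqrt{C/2}\,(|100\rangle+|010\rangle)+\sqrt{1-C}\,|001\rangle$ has $AB$ concurrence $C$ and

$$
E_{A\mathcal E}=E_{B\mathcal E}=\eta\big(\sqrt{1-2C+2C^2}\big).
$$

It violates (10) when $1-2C+2C^2<(1+2C)^2/9$, that is, for $4/7<C<1$.

## Discussion

All our bounds are proved for $\mathcal S_A+\mathcal S_B$, so they can also be read as statements about the register alone. We have $\mathcal S_A=S(\rho_A)-\mathcal J^{\leftarrow}_{AB}$, where $\mathcal J^{\leftarrow}$ is the classical correlation of Henderson and Vedral [20]. Every entangled state therefore satisfies

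$$
\mathcal J^{\leftarrow}_{AB}+\mathcal J^{\leftarrow}_{BA}+[\ln d-S(\rho_A)]+[\ln d-S(\rho_B)]>2\ln d-\Theta_d .\tag{11}
$$

Entanglement thus requires a minimum amount of classical correlation or local purity, and the right-hand side is the best possible constant.

The purity criterion [13] states that $\rho$ is separable if $\mathrm{Tr}\rho^2\le1/(d^2-1)$. For $d\ge3$, Theorem 1 certifies states that this criterion misses. To see this, take the isotropic state $(1-p)\mathbb 1/d^2+p\Phi$ with $p=1/(d^2-1)$, which lies on the boundary of the purity ball. Write its conditional eigenvalues as $(1+y_i)/d$. Those of $\rho_{\gamma=1/d}$ are then $(1-y_i)/d$. In the expansion

$$
S=\ln d-\frac1d\sum_{n\ge2}\frac{(-1)^n}{n(n-1)}\sum_i y_i^n ,
$$

the odd power sums $\sum_iy_i^n=(d+1)^{-n}[1-(d-1)^{1-n}]$ are positive. The isotropic state is therefore strictly above the threshold $\Theta_d$. It stays above when $p$ is slightly increased, which takes it outside the ball.

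The bounds also hold when $E_{A\mathcal E}$ and $E_{B\mathcal E}$ are replaced by any measure that does not exceed the entanglement of formation, such as the entanglement cost. For qubits they remain tight for the cost, because cost and entanglement of formation coincide on all qubit-qudit states [21].

In summary, the link between disentanglement and system-environment entanglement proposed in [5] holds as a sharp, model-independent law, provided that both subsystems are counted. The threshold is sufficient for separability but not necessary, and a particular model may disentangle earlier.

Three problems remain open. The first is the exact curve for $d\ge3$ and $R>R_d$. Werner states cannot describe all of it, since they stop at $R=d$ while pure states reach $R=d^2/2$ [15]. The others are the two-qubit curve for $C>1/4$ and the optimal threshold for unequal dimensions.

## Methods

We first recall why (2) holds for mixed global states. A measurement on $B$ decomposes $\rho_{A\mathcal E}$ into states $\rho_{A\mathcal E|i}$. The entanglement of formation is convex, and that of $\rho_{A\mathcal E|i}$ is at most $S(\rho_{A|i})$.

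For a fixed measurement, the average entropy in (1) is concave in $\rho$. Hence $\mathcal S_A$, a minimum of concave functions, is concave. Concavity of the entropy also shows that rank-one measurements suffice in (1).

**An entropy bound for every witness.** A Hermitian operator $W$ on $AB$ is *block positive* if its expectation is nonnegative in all product states. Theorem 1 follows from the next inequality. Throughout, $\mu=1-1/d$.

**Theorem 4.** *Let $W$ be block positive with $\mathrm{Tr}\,W=1$. Let $0<\gamma\le1-\mu^2$ and $k=-\ln(1-\gamma)$. Then every state $\rho$ satisfies*

$$
\frac{\mathcal S_A+\mathcal S_B}{2}\le\ln(d-\gamma)+k\,\frac{1+d\,\mathrm{Tr}\rho W}{d+1}.\tag{12}
$$

The use of trace-normalised block-positive operators follows the dual approach to the separable ball [13,22]. The proof combines a basis with a family of vectors unbiased to it, a standard way to form a weighted 2-design [23]. We adapt the basis to $W$, and reduce the problem to the following scalar inequality, proved afterwards.

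**Lemma.** *With $\gamma$ and $k$ as above, let*

$$
\varphi(t)=(1-\gamma t)\,\big[1+(d-1)e^{kdt}\big]^{1/d}.
$$

*Then $\sum_{j=1}^d\varphi(t_j)\le d\,\varphi(1/d)$ for every probability vector $(t_j)$.*

*Proof of Theorem 4.* Block positivity makes $W_A=\mathrm{Tr}_BW$ and $W_B=\mathrm{Tr}_AW$ density matrices. Let $\{|j\rangle\}$ be an eigenbasis of $W_B$ with eigenvalues $t_j$, and put $b_j=\langle j|\rho_B|j\rangle$.

Define $|z\rangle=\sum_jz_j|j\rangle$, where the $z_j$ are independent, uniformly distributed cube roots of unity. Write $\mathbb E$ for the average over $z$. Since $\mathbb E|z\rangle\langle z|=\mathbb 1$, the operators $3^{-d}|z\rangle\langle z|$ form a measurement on $B$.

For an operator $Y$ on $AB$, define the operators on $A$

$$
Y_{jl}=\langle j|Y|l\rangle_B,\qquad Y_z=\langle z|Y|z\rangle_B .
$$

Then $\mathbb E\,Y_z=\mathrm{Tr}_BY$. Block positivity gives $W_{jj}\ge0$ and $W_z\ge0$. Because $W_B$ is diagonal, $\mathrm{Tr}\,W_{jj}=t_j$ and $\mathrm{Tr}\,W_z=1$ for every $z$.

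The average $\mathbb E[\bar z_jz_l\bar z_mz_n]$ equals one if $(j=l,\ m=n)$ or $(j=n,\ l=m)$, and vanishes otherwise. Therefore

$$
\mathbb E\,\mathrm{Tr}\rho_zW_z+\sum_j\mathrm{Tr}\rho_{jj}W_{jj}=\mathrm{Tr}\rho W+\mathrm{Tr}\rho_AW_A .\tag{13}
$$

*Step 1: the measurement $\{|z\rangle\}$.* With $p_z=\mathrm{Tr}\rho_z$, this measurement gives

$$
\mathcal S_A\le-\mathbb E\,\mathrm{Tr}\rho_z\ln\rho_z+\mathbb E\,p_z\ln p_z .\tag{14}
$$

The relative entropy $D(X\|Y)=\mathrm{Tr}X(\ln X-\ln Y)$ of positive operators is jointly convex [24], so

$$
\mathbb E\,D(\rho_z\|\mathbb 1-\gamma W_z)\ge D(\rho_A\|\mathbb 1-\gamma W_A).
$$

Since $0\le W_z\le\mathbb 1$, concavity of the logarithm gives $\ln(\mathbb 1-\gamma W_z)\ge-kW_z$. These two facts yield

$$
-\mathbb E\,\mathrm{Tr}\rho_z\ln\rho_z\le k\,\mathbb E\,\mathrm{Tr}\rho_zW_z+S(\rho_A)+\mathrm{Tr}\rho_A\ln(\mathbb 1-\gamma W_A).\tag{15}
$$

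The last term of (14) is the relative entropy between the outcome distribution $3^{-d}p_z$ and the uniform distribution. The same measurement produces the uniform distribution from $\sum_jb_j|j\rangle\langle j|$. Monotonicity of the relative entropy [24] therefore gives

$$
\mathbb E\,p_z\ln p_z\le H(b)-S(\rho_B),
$$

where $H$ is the Shannon entropy. Combining this with (14) and (15),

$$
\mathcal S_A\le k\,\mathbb E\,\mathrm{Tr}\rho_zW_z+\mathrm{Tr}\rho_A\ln(\mathbb 1-\gamma W_A)+H(b)+S(\rho_A)-S(\rho_B).\tag{16}
$$

*Step 2: the measurement $\{|j\rangle\}$.* The Gibbs inequality states that $S(\sigma)\le\mathrm{Tr}\,\sigma K+\ln\mathrm{Tr}\,e^{-K}$. For $K\ge0$ we also have $\mathrm{Tr}\,e^{-K}\le d-1+e^{-\mathrm{Tr}K}$, because $1-e^{-x}$ is subadditive on $x\ge0$. Apply both to $\sigma=\rho_{jj}/b_j$ and $K=kd\,W_{jj}$, for each $j$ with $b_j>0$. Averaging over $j$ gives

$$
\mathcal S_A\le kd\sum_j\mathrm{Tr}\rho_{jj}W_{jj}+\sum_jb_j\ln\big(d-1+e^{-kdt_j}\big).\tag{17}
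$$

*Step 3: combining the two sides.* Add $d$ times (16) to (17) and use (13):

$$
\begin{aligned}
(d+1)\mathcal S_A\le{}&kd\,\mathrm{Tr}\rho W+d\,\mathrm{Tr}\rho_A\big[kW_A+\ln(\mathbb 1-\gamma W_A)\big]+d\,[S(\rho_A)-S(\rho_B)]\\
&+d\,H(b)+\sum_jb_j\ln\big(d-1+e^{-kdt_j}\big).
\end{aligned}\tag{18}
$$

Now add the same inequality with $A$ and $B$ exchanged, using an eigenbasis of $W_A$. The differences $S(\rho_A)-S(\rho_B)$ cancel. The remaining terms that involve only $B$ are the second line of (18) and $d\,\mathrm{Tr}\rho_B[kW_B+\ln(\mathbb 1-\gamma W_B)]$. Their sum is

$$
d\Big[H(b)+\sum_jb_j\ln\varphi(t_j)\Big]\le d\ln\sum_j\varphi(t_j)\le d\ln\big[d\,\varphi(1/d)\big].
$$

The first inequality is Jensen's and the second is the Lemma.

Since $1+(d-1)e^k=e^k(d-\gamma)$, the last expression equals $(d+1)\ln(d-\gamma)+k$. The terms that involve only $A$ obey the same bound. Hence

$$
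(d+1)(\mathcal S_A+\mathcal S_B)\le2kd\,\mathrm{Tr}\rho W+2(d+1)\ln(d-\gamma)+2k,
$$

which is (12). ∎

*Proof of the Lemma.* Let $T$ be the tangent to $\varphi$ at $t=1/d$. It suffices to show that $\varphi\le T$ on $[0,1]$, because $\sum_jT(t_j)=d\,\varphi(1/d)$.

Put

$$
g(t)=\big[1+(d-1)e^{kdt}\big]^{1/d},\qquad q(t)=\frac{(d-1)e^{kdt}}{1+(d-1)e^{kdt}} .
$$

Then $g'=kqg$ and $q'=kd\,q(1-q)$, so

$$
\varphi''=kqg\,\big\{k(1-\gamma t)\,[d-(d-1)q]-2\gamma\big\}.
$$

The factor in braces is strictly decreasing on $[0,1]$. There is thus a point $t_0\in[0,1]$ such that $\varphi$ is strictly convex on $[0,t_0]$ and concave on $[t_0,1]$.

Next we show that $\varphi(0)\le T(0)$. From $q(1/d)=(d-1)/(d-\gamma)$ we get $\varphi'(1/d)=(\mu k-\gamma)\,g(1/d)$, and so $T(0)=(1-\mu k/d)\,g(1/d)$.

The hypothesis on $\gamma$ says that $e^{-k/2}\ge\mu$. For $0\le\kappa\le k$ it follows that

$$
1-e^{-\kappa}\ge\kappa e^{-\kappa/2}\ge\mu\kappa .\tag{19}
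$$

In particular $\mu k<1$, so $T(0)>0$. We have $d\ln[T(0)/\varphi(0)]=f(k)$, where

$$
f(\kappa)=\ln(1-\mu+\mu e^\kappa)+d\ln(1-\mu\kappa/d).
$$

Here $f(0)=0$, and by (19),

$$
f'(\kappa)=\frac{\mu}{1-(1-e^{-\kappa})/d}-\frac{\mu}{1-\mu\kappa/d}\ge0 .
$$

This proves $\varphi(0)\le T(0)$.

If $t_0\ge1/d$, strict convexity would give $\varphi(0)>T(0)$. Hence $t_0<1/d$, and concavity gives $\varphi\le T$ on $[t_0,1]$. On $[0,t_0]$ the function $\varphi-T$ is convex and is nonpositive at both ends, so it is nonpositive throughout. ∎

**Proof of Theorem 1.** Let $\rho$ be entangled. The operator $\rho+R\mathbb 1/d^2$ lies on the boundary of the cone of separable operators. A supporting hyperplane at that point gives a nonzero block-positive $W$ with $\mathrm{Tr}[W(\rho+R\mathbb 1/d^2)]=0$. The identity is an interior point of the cone [13], so $\mathrm{Tr}\,W>0$. Normalising to $\mathrm{Tr}\,W=1$ gives $\mathrm{Tr}\rho W=-R/d^2$.

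By (2) and (12), for every $0<\gamma\le1-\mu^2$,

$$
\frac{E_{A\mathcal E}+E_{B\mathcal E}}2\le\ln(d-\gamma)+k\,\frac{d-R}{d(d+1)} .\tag{20}
$$

For (a), take $\gamma=1/d$, which is in the allowed range. Then

$$
E_{A\mathcal E}+E_{B\mathcal E}\le\Theta_d-\frac{2R}{d(d+1)}\ln\frac d{d-1}<\Theta_d .
$$

Purified Werner states with $R\to0^+$ are entangled and approach $\Theta_d$, by (4). The constant is therefore optimal.

For (b), take $\gamma=d(1+R)/(d^2+R)$. The condition $\gamma\le1-\mu^2$ is equivalent to $R\le R_d$. The right-hand side of (20) becomes $\ln(d-\gamma)+kx_R$. This is the entropy of $(\mathbb 1-\gamma|v\rangle\langle v|)/(d-\gamma)$, namely $\Sigma_d(R)$. Equation (4) gives the equality case. ∎

**Proof of Theorem 2.** Let $X,Y,Z$ be the Pauli matrices. By local unitaries we may assume that the eigenvector of $\rho^{T_B}$ with eigenvalue $-N/2$ is $\cos\frac\chi2|00\rangle+\sin\frac\chi2|11\rangle$. The partial transpose of its projector is

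$$
W=\tfrac14\big[\mathbb 1+Z\otimes Z+\cos\chi\,(Z\otimes\mathbb 1+\mathbb 1\otimes Z)+\sin\chi\,(X\otimes X+Y\otimes Y)\big].
$$

The identity $\mathrm{Tr}\rho W=-N/2$ then reads

$$
\begin{aligned}
1+2N={}&-\langle Z\otimes Z\rangle-\langle\cos\chi\,Z\otimes\mathbb 1+\sin\chi\,X\otimes X\rangle\\
&-\langle\cos\chi\,\mathbb 1\otimes Z+\sin\chi\,Y\otimes Y\rangle .
\end{aligned}\tag{21}
$$

Suppose that a Pauli measurement on $B$ leaves $A$ with Bloch vectors $\mathbf r_\pm$, with probabilities $p_\pm$. The function $\eta$ is concave and decreasing, so (2) gives $r_A\ge\sum_\pm p_\pm|\mathbf r_\pm|$. Hence

$$
r_A\ge\sum_\pm p_\pm\,\mathbf n_\pm\cdot\mathbf r_\pm
$$

for any unit vectors $\mathbf n_\pm$. The same holds with $A$ and $B$ exchanged.

Measuring $Z$ on either qubit, with $\mathbf n_\pm=\mp\hat z$, bounds the first term of (21) by $\min\{r_A,r_B\}$. Measuring $X$ on $B$, with $\mathbf n_\pm=-\cos\chi\,\hat z\mp\sin\chi\,\hat x$, bounds the second by $r_A$. Measuring $Y$ on $A$ bounds the third by $r_B$ in the same way. This proves (8).

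It follows that $(r_A+r_B)/2\ge(1+2N)/3$, and concavity and monotonicity of $\eta$ give (9). By (4), Werner states have $r_A=r_B=(1+2N)/3$. ∎

**Proof of Theorem 3.** We bound $\mathcal S_A+\mathcal S_B$. Admixing a small amount of $\mathbb 1/4$ does not lower this sum, by concavity, and does not raise $C$. By continuity of $C$, we may therefore assume that $\rho$ has full rank.

*Reduction to symmetric states.* We use the normal form of [25]. A full-rank two-qubit state can be written as $\rho=(G_A\otimes G_B)\sigma(G_A\otimes G_B)^\dagger$, with $\det G_A=\det G_B=1$ and $\sigma$ an unnormalised Bell-diagonal operator. For entangled $\rho$, the concurrence equals the largest weight of $\sigma$ minus the other three.

We may take the singlet to have the largest weight. Then

$$
C=-\mathrm{Tr}\,\sigma\mathbb F=-\mathrm{Tr}\big[\rho\,(G\otimes G^\dagger)\mathbb F\big],\qquad G=(G_A^\dagger)^{-1}G_B^{-1}.
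$$

By the singular value decomposition of $G$, local unitaries bring this to the form $C=-\mathrm{Tr}\rho W'$, where for some $\lambda>0$

$$
W'=\lambda|00\rangle\langle00|+\lambda^{-1}|11\rangle\langle11|+|01\rangle\langle10|+|10\rangle\langle01| .
$$

Following the symmetry method of [26], average $\rho$ over the rotations $e^{i\theta Z}\otimes e^{i\theta Z}$ and over the swap. This preserves $\mathrm{Tr}\rho W'$ and, by concavity, does not lower $\mathcal S_A+\mathcal S_B$. The averaged state has $\mathcal S_A=\mathcal S_B$. Its populations are

$$
\Big(\frac{s+a}2,\ \frac{1-s}2,\ \frac{1-s}2,\ \frac{s-a}2\Big),
$$

and its only coherence is a real entry $-v/2$ between $|01\rangle$ and $|10\rangle$. Put $w=\sqrt{s^2-a^2}$ and $c=1-2s$. The arithmetic-geometric mean inequality applied to $\mathrm{Tr}\rho W'=-C$ gives $v\ge w+C$.

Measuring $X$ or $Z$ on $B$ leaves $A$ with mean squared Bloch length

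$$
Q_x=a^2+v^2\ge s^2+2Cw+C^2,\qquad Q_z=\frac{c^2+a^2(1+2c)}{1-a^2}.
$$

The function $\eta(r)=\ln2-\sum_{n\ge1}r^{2n}/[2n(2n-1)]$ is concave and decreasing in $r^2$. It therefore suffices to show that

$$
\max\{Q_x,Q_z\}\ge\ell^2,\qquad \ell=\frac{1+2C}3\le\frac12 .
$$

*The remaining estimate.* Suppose that both $Q_x$ and $Q_z$ are below $\ell^2$, and put $s_0=(1-C)/3=\ell-C$.

From $Q_x<\ell^2$ we get $s<1/2$, so $c>0$. The inequality $Q_z<\ell^2$ reads $c^2+a^2(1+\ell^2+2c)<\ell^2$. Hence $c<\ell$, and $u:=s-s_0=(\ell-c)/2$ is positive. The ratio $(\ell+c)/(1+\ell^2+2c)$ increases with $c$, so

$$
a^2<\frac{2u(\ell+c)}{1+\ell^2+2c}\le\frac{4u\ell}{(1+\ell)^2}\le\frac{8u}9 .\tag{22}
$$

Now put $y=(s^2-s_0^2)/(2C)=u(s+s_0)/(2C)$. The inequality $Q_x<\ell^2$ gives $0\le w<s_0-y$. Therefore $0<y<s_0$, and

$$
a^2=s^2-w^2>y(2\ell-y).
$$

Together with (22), this gives

$$
P(y):=\Big(s_0+\sqrt{s_0^2+2Cy}\Big)(2\ell-y)<\frac{16C}9 .\tag{23}
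$$

The function $P$ is concave on $[0,s_0]$, being the product of an increasing concave function and a positive decreasing affine one. For $C\le1/4$, its endpoint values satisfy

$$
P(0)=\frac{4(1+C-2C^2)}9\ge\frac49\ge\frac{16C}9,
$$

$$
P(s_0)=\frac{1-C+\sqrt{(1-C)(1+5C)}}{3}\cdot\frac{1+5C}3\ge\frac23\cdot3C>\frac{16C}9 .
$$

In the second line we used $(1-C)(1+5C)\ge(1+C)^2$. Thus $P\ge16C/9$ on the whole interval, which contradicts (23) and proves (10). Werner states have $C=N$, so they attain equality by Theorem 2. ∎
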